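\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\numberwithin{equation}{section}
\newcommand{\ARC}{\mathrm{ARC}}
\newcommand{\LRU}{\mathrm{LRU}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DDD}{\hfill$\Diamond$}

\title{\uppercase{Competitive ratio of the adaptive replacement cache}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the worst case of the adaptive replacement cache (ARC) of Megiddo
and Modha, with its original learning rate.
We prove that ARC with cache size $k$ can fault $k/2$ times as often as LRU
with the same cache size, and that this factor is sharp up to an additive
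constant.
The competitive ratio of ARC is nevertheless $k+O(\sqrt k)$.
Against an offline optimum with cache size $h\le k$, the ratio is
$k-\sqrt{2h(k-h)}$ for $k\le 3h/2$ and $h/2$ for all $k\ge 3h/2$,
up to an error $O(h^{2/3})$.
\end{abstract}

\section{Introduction.}
\label{s:intro}

Let $k$ be a positive integer. A paging algorithm with cache size $k$ reads a
finite sequence of requests for pages, and keeps at most $k$ pages in its
cache. When the requested page is not in the cache, the algorithm
\emph{faults} and has to load it.

The algorithm ARC \cite{MM03,MM04} maintains a real number $p\in[0,k]$ and two
disjoint lists of pages $L_1$ and $L_2$. Each list is ordered by the time of
the last request, with the most recent page on top. The list $L_i$ is divided
into an upper part $T_i$ and a lower part $B_i$. The cache is $T_1\cup T_2$,
and $L_1\cup L_2$ is called the \emph{directory}. Initially the lists are
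empty and $p=0$.

To \emph{demote from $T_i$} is to let the bottom page of $T_i$ become the top
page of $B_i$; this does not change $L_i$. If $x$ is the requested page, the
operation \textsc{Replace} demotes from $T_1$ when
\[
|T_1|\ge1\quad\mbox{and}\quad
\bigl(\,|T_1|>p,\ \mbox{ or }\ x\in B_2\mbox{ and }|T_1|=p\,\bigr),
\]
and demotes from $T_2$ otherwise. ARC serves a request for $x$ as follows.
\begin{enumerate}
\item If $x\in T_1\cup T_2$, move $x$ to the top of $T_2$.
\item If $x\in B_1$, change $p$ to $\min(p+\delta_1,k)$, perform
\textsc{Replace}, and move $x$ to the top of $T_2$.
\item If $x\in B_2$, change $p$ to $\max(p-\delta_2,0)$, perform
\textsc{Replace}, and move $x$ to the top of $T_2$.
\item Let $x$ be outside the directory. If $|L_1|=k$, delete the bottom page
of $L_1$. If instead $|L_1|<k$ and $|L_1|+|L_2|=2k$, delete the bottom page of
$L_2$. Then perform \textsc{Replace} if the cache holds $k$ pages. Finally put
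$x$ on top of $T_1$.
\end{enumerate}
The \emph{learning rates} in these rules are
\begin{equation}
\label{e:rates}
\delta_1=\max(1,|B_2|/|B_1|),\qquad \delta_2=\max(1,|B_1|/|B_2|).
\end{equation}

We call the requests in cases 2, 3 and 4 \emph{$B_1$-requests},
\emph{$B_2$-requests} and \emph{entries}; these are the faults of ARC. A
request for a page of $L_1$ is a \emph{transfer}. A stay of a page in $L_1$ is
a \emph{visit}; it begins with an entry and can end only with a transfer or a
deletion. The order of $L_1$ is the order in which the visits began. Put
\[
t=|T_1|,\qquad \ell=k-|L_1|,\qquad b=k-|B_1|=\ell+t,\qquad M=\max(p,t).
\]
It follows from the rules that $\ell\ge0$, that $B_1$ and $B_2$ are empty
until the $k$-th entry, and that the cache holds $k$ pages from then on. The
size of the directory is non-decreasing and at most $2k$; when it is $2k$ we
say that the directory is \emph{full}. In particular $|B_2|\le b$.

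We shall often use the following facts:
\begin{equation}
\label{e:M}
\begin{array}{l}
\mbox{$M$ rises by at most $1$ at an entry and by at most $\delta_1$ at a
$B_1$-request,}\\
\mbox{it rises at no other request,}\\
\mbox{and it falls by at least $1$ at a $B_2$-request with $t\ge1$.}
\end{array}
\end{equation}
For the last fact, note that $p$ is lowered to at most $(p-1)_+$, and that
either $t$ falls by $1$ or the new value of $p$ exceeds $t$.

Write $\ARC_k$ for the number of faults of ARC on a given sequence. Write
$\LRU_h$ for that of the rule which keeps the $h$ most recently requested
pages, and $\OPT_h$ for the least possible number of faults with cache size
$h$. For $1\le h\le k$, the competitive ratio $R(h,k)$ of ARC is the infimum of
the numbers $R$ for which $\ARC_k-R\cdot\OPT_h$ is bounded above over all
sequences.

Sleator and Tarjan \cite{ST} proved that the corresponding ratio for LRU is
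$k/(k-h+1)$, and that no deterministic online algorithm has a smaller one. ARC
was proposed as a self-tuning successor of LRU, which it outperforms on many
recorded workloads \cite{MM03,MM04}, and versions of it have been used in IBM
storage systems, ZFS and PostgreSQL (see \cite{CMN}). Consuegra, Martinez,
Narasimhan, Rangaswami, Shao and Vietri \cite{CMN} identified as the main open
question whether there are pathological sequences on which ARC performs poorly.
They proved
\begin{equation}
\label{e:CMN}
k+1\le R(k,k)\le 4k,\qquad R(h,k)\le \frac{12k}{k-h+1},
\end{equation}
and concluded that ARC never loses more than a constant factor to LRU. As they
point out in \cite[\S2]{CMN}, however, their results are for the variant in
which \eqref{e:rates} is replaced by $\delta_1=\delta_2=1$. We know of no
earlier competitive upper bound for the algorithm with the rates
\eqref{e:rates}.

Here we settle the question for that algorithm, where the answer turns out to
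be the opposite one, and we determine $R(h,k)$ asymptotically for all $h$ and
$k$.

Let OFF be any algorithm with cache size $h\le k$ which loads pages only when
they are requested; the optimum can be taken of this kind. We let it start with
$h$ pages that are never requested, so that each fault loads one page and
evicts one. Denote its cache by $S$ and its number of faults by $F$, and put
$d=k-h$. Each request is served first by OFF and then by ARC. The value of a
quantity \emph{at} a request is its value between these two moves, when the
requested page is in $S$. A page is \emph{stale} if it is in the directory but
not in $S$.

A maximal period during which a page is stale is a \emph{spell}. Every spell
begins with an eviction by OFF, so there are at most $F$ spells. During a spell
the page is not requested, and hence can only drift towards the end of its
list. Charging requests to this drift is the usual way to analyse LRU; compare
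the rank potential in \cite[\S4]{CMN}. For ARC it gives the following.

\begin{proposition}
\label{p:count}
\begin{enumerate}
\item[\rm(i)] The sum of $\ell+d+1$ over the transfers at which the directory
is full is at most $2kF$.
\item[\rm(ii)] The sum of $b$ over the $B_1$-requests at which the directory is
full is at most $2kF$.
\item[\rm(iii)] There are at most $kF/(d+1)$ entries with $\ell=0$.
\item[\rm(iv)] For $K\ge1$, there are at most $(1+h/K)F$ $B_2$-requests at
which $T_2$ contains $K$ or more stale pages.\DDD
\end{enumerate}
\end{proposition}
\begin{proof}
During a spell in $L_2$ the number of pages above the stale page never
decreases, and during a spell in $L_1$ the number of pages below it never
increases. Say that a request \emph{advances} the spell if it changes that
number or deletes the page. A spell is advanced at most $2k$ times in $L_2$,
and at most $k$ times in $L_1$.

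A transfer advances all spells in $L_2$. If the directory is full, then
$|L_2|=k+\ell$ and at most $h-1$ of these pages are in $S$. This proves (i).
A $B_1$-request also advances all spells in $T_1$, and $|L_2\cup T_1|=k+b$,
which proves (ii). An entry with $\ell=0$ advances all spells in $L_1$, of
which there are at least $k-(h-1)$. This proves (iii).

For (iv), consider a request for $x\in B_2$ on which OFF does not fault. Then
$x$ has been in $S$ since its previous request. Each stale page of $T_2$ was
requested, and hence evicted by OFF, after that time. An eviction is counted in
this way at most once for each page which is in $S$ when it takes place. So
there are at most $hF/K$ such requests.
\end{proof}

Throughout, constants implied by $O(\cdot)$ are absolute, $C$ denotes a
constant depending only on $k$, and $X\lesssim Y$ means $X\le O(Y)+C$.

\begin{corollary}
\label{c:count}
Let $K\ge1$.
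\begin{enumerate}
\item[\rm(i)] The number of entries and transfers is $\lesssim kF/(d+1)$.
\item[\rm(ii)] The number of entries and transfers with $\ell\ge K$, and the
number of $B_1$-requests with $b\ge K$, are $\lesssim kF/K$.
\item[\rm(iii)] The number of $B_1$-requests with $\delta_1>1$ is
$\lesssim F$.\DDD
\end{enumerate}
\end{corollary}
\begin{proof}
No page leaves $L_2$ before the directory is full, so at most $2k$ transfers
occur until then. A transfer raises $\ell$ by $1$, an entry with $\ell\ge1$
lowers it by $1$, and no other request changes it. Hence for $j\ge1$ the number
of entries with $\ell=j$ exceeds that of transfers with $\ell=j-1$ by at most
$1$. Now (i) and (ii) follow from Proposition~\ref{p:count}. If $\delta_1>1$,
then $b\ge|B_2|>|B_1|=k-b$, so (iii) follows from (ii).
\end{proof}

The requests which escape these bounds are $B_2$-requests made while $T_2$ is
almost contained in $S$. Our first theorem shows that there can be very many of
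them.

\begin{theorem}
\label{t:LRU}
Let $3\le h\le k$.
\begin{enumerate}
\item[\rm(i)] There is an infinite sequence on which, after an initial segment,
ARC with cache size $k$ faults at every request, while LRU with cache size $h$
faults at most twice in any $h$ consecutive requests.
\item[\rm(ii)] On every sequence, $\ARC_k\le(k/2+3)\,\LRU_k+k$.
\end{enumerate}
Thus the worst-case ratio of ARC to LRU with the same cache size lies between
$k/2$ and $k/2+3$.\DDD
\end{theorem}

LRU is itself worse than the optimum by a factor $k$. The two losses neither
multiply nor add.

\begin{theorem}
\label{t:equal}
We have $k\le R(k,k)\le k+O(\sqrt k)$. The same holds if \eqref{e:rates} is
replaced by any rule satisfying
\begin{equation}
\label{e:admissible}
1\le\delta_1\le\max(1,|B_2|/|B_1|),\qquad \delta_2\ge1 .
\end{equation}
\DDD
\end{theorem}

Since \eqref{e:admissible} allows $\delta_1=\delta_2=1$, this also closes the
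factor $4$ in \eqref{e:CMN}. Note that \eqref{e:M},
Proposition~\ref{p:count} and Corollary~\ref{c:count} use only
\eqref{e:admissible}.

For unequal cache sizes, put
\begin{equation}
\label{e:rho}
\rho(x,k)=\left\{\begin{array}{ll}
x/2, & 0\le x\le 2k/3,\\[2pt]
k-\sqrt{2x(k-x)},\quad & 2k/3\le x\le k.
\end{array}\right.
\end{equation}

\begin{theorem}
\label{t:unequal}
For ARC with the rates \eqref{e:rates}, uniformly in $1\le h\le k$,
\[
R(h,k)=\rho(h,k)+O(h^{2/3}).
\]
\DDD
\end{theorem}

The results may be read in two ways.
\begin{description}
\item[Competitive analysis:]
For equal cache sizes, ARC is asymptotically optimal among deterministic
algorithms. Extra memory, on the other hand, helps it very little. Doubling the
cache brings the ratio of LRU below $2$. The ratio of ARC falls from about $h$
to about $h/2$ as $k$ grows from $h$ to $3h/2$, and stays there however large
$k$ becomes.
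\item[Cache design:]
The loss comes entirely from the large values of $\delta_1$, and it disappears
when $\delta_1$ is capped by a constant.
\end{description}

The paper is arranged as follows. Section~\ref{s:LRU} constructs the bad
sequences and proves Theorem~\ref{t:LRU}. Theorems~\ref{t:equal} and
\ref{t:unequal} are proved in Sections~\ref{s:equal} and~\ref{s:unequal}. The
Appendix treats capped learning rates.

\section{Proof of Theorem~\ref{t:LRU}.}
\label{s:LRU}

We describe a family of sequences which will serve in Section~\ref{s:unequal}
as well. The way of filling the directory, and the device of repeatedly
requesting the top page of $B_2$, are taken from \cite[\S3]{CMN}, where they
show that ARC with a frozen $p$ is not competitive. The additional point here
is that, if $|B_1|=1$, a single request restores $p$ to at least $k-1$.

Fix integers $D\ge1$ and $w\ge0$ with $D+w\le k-1$, and distinct pages
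$c_0,c_1,\ldots$. Call $c_i$ \emph{cold} if the remainder of $i$ modulo $D+w$
is less than $D$, and \emph{warm} otherwise. Let $c_{e(i)}$ be the $D$-th cold
page after $c_i$, and put $t_i=e(i)-i$ and $e(-1)=0$. Then $t_i=D+w$ if $c_i$
is cold, and along a run of warm pages $t_i$ takes the values
$D+w-1,\ldots,D$.

Begin by requesting $2k$ other pages, each twice in succession. Now $L_1$ is
empty, the directory is full and $p=0$. Request $c_0$ and then the top page of
$B_2$, so that $T_1=\emptyset$ and $B_1=\{c_0\}$. For $i=0,1,2,\ldots$,
\emph{round $i$} consists of three steps.
\begin{enumerate}
\item[(a)] Request $c_i$.
\item[(b)] Request the pages $c_j$, $e(i-1)<j\le e(i)$, in order.
\item[(c)] Request the top page of $B_2$ repeatedly, until $B_1$ is non-empty.
\end{enumerate}

\begin{lemma}
\label{l:round}
At the start of round $i$ we have $B_1=\{c_i\}$ and
$T_1=\{c_j\;;\ i<j\le e(i-1)\}$. Every request of the round is a fault of ARC.
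The value $p_i$ of $p$ after step {\rm(a)} is $k-1$ or $k$. Step {\rm(c)}
consists of $\max(p_i-t_i,1)$ requests, each for the page in position $k-t_i+1$
from the top of $L_2$.\DDD
\end{lemma}
\begin{proof}
We use induction on $i$, noting that $p$ stays an integer. In step (a) we have
$|B_1|=1$ and $|B_2|=k-1$, so $\delta_1=k-1$ and $p_i\ge k-1$. Since
$|T_1|\le t_i\le k-1\le p_i$, all demotions in steps (a) and (b) are from
$T_2$, and all deletions are from $L_2$. After step (b), therefore,
$B_1=\emptyset$, $|T_1|=t_i$ and $|T_2|=k-t_i$. Each request of step (c) lowers
$p$ by $1$. It demotes from $T_2$ if the new value of $p$ exceeds $t_i$.
Otherwise it demotes the bottom page $c_{i+1}$ of $T_1$, and the round ends.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:LRU}(i)}]
Take $w=0$ and $D=k-h+2$, so that $t_i=D$ for all $i$. Each round ends with
$p\ge\min(D,k-2)\ge1$. Hence for $i\ge1$ we have $p_i=k$, and step (c) requests
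$h-2$ distinct pages $x_1,\ldots,x_{h-2}$, each from position $h-1$ of $L_2$.
After step (a) of the next round, $L_2$ begins with
$c_{i+1},x_{h-2},\ldots,x_1$. So the next step (c) requests the same pages in
the same order. Thus, for every $i\ge1$, round $i$ is
\begin{equation}
\label{e:loop}
c_i,\ c_{i+D},\ x_1,\ x_2,\ \ldots,\ x_{h-2}.
\end{equation}
Only $h-1$ other pages are requested between two consecutive requests for
$x_j$. Hence LRU with cache size $h$ does not fault on any $x_j$ from round $2$
on.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:LRU}(ii)}]
Put $L=\LRU_k$. When a page is deleted from the directory, at least $k$ other
pages, counting the one being requested, are more recent. So every entry is a
fault of LRU, as observed in \cite{MM03}. In particular there are at most $L$
entries and at most $L$ $B_1$-requests. Call a $B_2$-request \emph{special} if
LRU does not fault on it, and let $N$ be the number of special requests. Then
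\begin{equation}
\label{e:special}
\ARC_k\le 2L+N.
\end{equation}

At a special request for $x$, the cache of LRU contains $x$ and the more recent
pages which form $T_2$. It cannot contain all $k+1$ pages of
$T_1\cup T_2\cup\{x\}$. Hence $t\ge1$, and the bottom page $y$ of $T_1$ is not
in the cache of LRU. By \eqref{e:M}, the request lowers $M$ by at least $1$.

Consider the time interval strictly between this special request and the next
one. Let $c$ be the number of visits which end in the interval, plus the number
of $B_1$-requests in it on which LRU faults. We associate each visit with the
entry that began it. The sum of $c$ over all intervals then counts distinct
faults of LRU, so it is at most $L$.

We claim that the net increase of $M$ over the interval is at most $ck/2$ plus
the number of entries in the interval. If $c\ge2$, this holds because
$0\le M\le k$. If the interval has no $B_1$-request, it holds by \eqref{e:M}.
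In the remaining case $c=1$, the interval has exactly one $B_1$-request, LRU
does not fault on it, and no other visit ends. The page requested there is more
recent than $y$, and $y$ is still in $L_1$. So $y\in B_1$ too. Hence
$|B_1|\ge2$ and $\delta_1\le k/2$, which proves the claim.

Summing over the intervals gives $N\le k+kL/2+L$. With \eqref{e:special} this
completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:equal}.}
\label{s:equal}

The lower bound is that of \cite{ST}. In this section $h=k$, the rates satisfy
\eqref{e:admissible}, and $K=\lceil\sqrt k\,\rceil+7$. We call a $B_2$-request
\emph{exceptional} if
\begin{equation}
\label{e:exceptional}
t\ge1,\qquad p<|L_1|+3K+2,\qquad
\mbox{and either $b>3K$ or $T_1\not\subset S$.}
\end{equation}
The proof has two parts. A potential function pays for almost all faults, and
the exceptional requests are counted directly.

\begin{lemma}
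\label{l:potential}
There is a potential $\Phi\ge0$, whose initial value depends only on $k$, with
the following properties.
\begin{enumerate}
\item[\rm(i)] A fault of OFF raises $\Phi$ by at most $k+3K$, and the other
moves of OFF do not change it.
\item[\rm(ii)] No move of ARC raises $\Phi$. A fault of ARC lowers $\Phi$ by at
least $1$, unless the request is a fault of OFF, or an entry with $\ell\ge1$
which deletes no page of $S$, or an exceptional request.\DDD
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{l:exceptional}
The number of exceptional requests is $\lesssim KF$.\DDD
\end{lemma}

\begin{proof}[Proof of Theorem~{\rm\ref{t:equal}} assuming
Lemmas~{\rm\ref{l:potential}} and~{\rm\ref{l:exceptional}}]
An entry which deletes no page of $S$ either enlarges the directory or ends a
spell, so there are at most $2k+F$ such entries. Hence
\[
\ARC_k\le (k+3K)F+2F+O(K)F+C=(k+O(\sqrt k))F+C.\qedhere
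\]
\end{proof}

A fault of OFF can prepare a run of about $k$ $B_2$-requests in two ways. The
evicted page may occupy a place in $T_2$, and the loaded page may later cause a
$B_1$-request which raises $p$ to $k$. One run of $B_2$-requests uses up both
effects at once. The potential is designed so that they are paid for only once.

\begin{proof}[Proof of Lemma~{\rm\ref{l:potential}}]
For $x\in S\cap L_2$, let $\sigma(x)$ be the number of stale pages above $x$ in
$L_2$. As an exception, we put $\sigma(x)=0$ if OFF has just loaded $x$ and ARC
has not yet moved. Put
\[
a_j=|\{x\in S\cap L_2\;;\ \sigma(x)\ge j\}|,\qquad
s=|S\setminus L_2|,\qquad g=|S\setminus(L_1\cup L_2)|.
\]
Let $e$ be $g$ plus the number of pages of $S\cap L_1$ which have a stale page
above them in $L_1$. Thus $g\le e\le s$. Put
\[
q=(p-|L_1|-3K-1)_+,\qquad
r_j=\left\{\begin{array}{ll}
k, & 1\le j<g,\\
(\ell+s-j-3K)_+,\ & \max(g,1)\le j\le s,
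\end{array}\right.
\]
and define functions $f_j:[0,k]\to[0,k]$ by
\[
f_j(a)=\left\{\begin{array}{ll}
\min(k,\,a+r_j), & 1\le j\le s,\\
\max(a,\,\min(p,\,a+q)),\ & j=s+1,\\
a, & j\ge s+2.
\end{array}\right.
\]
Since $p\le k$, we have
\begin{equation}
\label{e:q}
q\le(\ell-3K-1)_+ .
\end{equation}
Consequently $f_j(a)$ is non-increasing in $j$. It is also non-decreasing in
$a$ and in $p$. The potential is
\[
\Phi=\Psi+e+|L_1|,\qquad \Psi=\sum_{j\ge1}f_j(a_j).
\]
Note that $\Phi$ is not affected by \textsc{Replace}. Primes will denote values
after the move under consideration.

\smallskip
\emph{A fault of OFF.} Suppose that OFF loads $x$ and evicts $y$. This does not
change $p$, $\ell$ or $q$.

Let $y\in L_2$. Each $\sigma$ rises by at most $1$, so $a'_j\le a_{j-1}$ for
$j\ge2$. If $x\in L_2$, then $f'_j=f_j$. If $x\notin L_2$, then $s'=s+1$ and
$g'\le g+1$. In both cases $f'_j\le f_{j-1}$ for $j\ge2$. Hence
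$\Psi'\le\Psi+k$. Also $e'\le e+1$.

Let $y\notin L_2$. Then $a'_j\le a_j$ and $s'\le s$. If $g'\le g$, then
$f'_j\le f_j$ for all $j$, and $e$ rises by at most $k$. Otherwise $x$ is
outside the directory and $y\in L_1$, so that $s'=s$ and $g'=g+1$. Only $f_g$
can change, and only if $g\ge1$. As $r_g\ge s-g-3K$, it rises by at most
$k-(s-g)+3K$. Since $e'-e\le s-g$, part (i) follows.

\smallskip
We turn to the move of ARC on a request for $x\in S$. If $x\in T_2$, the only
effect is that $\sigma(x)$ becomes $0$, and $\Phi$ does not rise.

\smallskip
\emph{A transfer.} Here $s'=s-1$, $\ell'=\ell+1$, $g'=g$ and $a'_j=a_j$. Thus
$f'_j=f_j$ for $j<s$. By \eqref{e:q}, $q'\le(\ell-3K)_+=r_s$, whatever the new
value of $p$ is. So $f'_s\le f_s$. For $j>s$ we have $f'_j(a)=a\le f_j(a)$.
Since $e'\le e$ and $|L_1|$ falls by $1$, we get $\Phi'\le\Phi-1$.

\smallskip
\emph{An entry with $\ell=0$.} The values $s$, $\ell$, $q$ and $a_j$ do not
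change, and $g'\le g$. So $\Psi'\le\Psi$. The page $x$ ceases to be counted in
$e$. Before the move $L_1$ contains a stale page, because $|L_1|=k$ and
$x\in S\setminus L_1$. Hence, if the deleted bottom page of $L_1$ is in $S$, it
was already counted in $e$. Therefore $e'=e-1$ and $\Phi'\le\Phi-1$.

\smallskip
\emph{An entry with $\ell\ge1$.} Now $|L_1|$ rises by $1$ and $q'\le q$. If no
page of $S$ is deleted, then $s'=s$, $g'=g-1$, $a'_j=a_j$ and $e'=e-1$. Hence
$f'_j\le f_j$ and $\Phi'\le\Phi$.

Suppose that a page $y\in S$ is deleted. It is the bottom page of $L_2$, and
$|L_2|=k+\ell$, so
\[
\sigma(y)=(k+\ell)-(k-s)=s+\ell .
\]
Thus $a'_j=a_j-1$ for $j\le s+\ell$, and the other $a_j$ are unchanged. We have
$s'=s+1$, $g'=g\ge1$ and $e'=e$, and $f'_j=f_j$ for $j\le s$. It suffices to
show that $\Psi'\le\Psi-2$.

If $\ell\le3K$, then $f_j(a)=f'_j(a)=a$ for all $j\ge s$, and the terms $j=s$
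and $j=s+1$ each fall by $1$. Let $\ell>3K$, and put
$r=r'_{s+1}=\ell-3K-1$. Then $q=(p-k+r)_+$, and
\[
f'_{s+1}(a)=\min(k,a+r)\le f_{s+1}(a)+r-q .
\]
Indeed, this is clear if $q=0$, while if $q>0$ we have $r-q=k-p$ and
$\min(k,a+r)=\min(p,a+q)+r-q$. The term $j=s+2$ rises by at most $q'\le q$, and
the $\ell-2$ terms with $s+3\le j\le s+\ell$ each fall by $1$. Altogether
$\Psi'-\Psi\le r-(\ell-2)=1-3K\le-2$.

\smallskip
\emph{A $B_2$-request.} The value $\sigma(x)$ becomes $0$, and
$p'\le(p-1)_+$, $q'\le(q-1)_+$. Nothing else in $\Phi$ changes, so no term of
$\Psi$ rises. Suppose that OFF did not fault. Let $\nu$ be the number of pages
of $S$ below $x$ in $L_2$. At least $k-t-\sigma(x)$ pages of $T_2$ are in $S$,
and $|S\cap L_2|=k-s$. Therefore
\begin{equation}
\label{e:sigma}
\sigma(x)\ge s+1-t+\nu .
\end{equation}
Write $a=a_{s+1}$. In each of the following three cases some term of $\Psi$
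falls by at least $1$.
\begin{enumerate}
\item[(1)] $\sigma(x)\ge s+1$. Then $a\ge1$, $a'=a-1$, and
\[
f'_{s+1}(a')\le\max\bigl(a-1,\min((p-1)_+,a-1+q)\bigr)=f_{s+1}(a)-1 .
\]
\item[(2)] $\sigma(x)\le s$ and $q\ge1$. The pages counted by $a$ lie below
$x$, so $a\le\nu\le t-1$ by \eqref{e:sigma}. Also $p>|L_1|\ge t$. Hence
$f_{s+1}(a)=\min(p,a+q)\ge a+1$, and this minimum falls by at least $1$.
\item[(3)] $\sigma(x)\le s$, $b\le3K$ and $T_1\subset S$. Then $s\ge g+t$. By
\eqref{e:sigma}, $j=\sigma(x)$ satisfies $j\ge g+1$ and $\ell+s-j\le b-1$. So
$r_j=0$, and $f_j(a_j)=a_j$ falls by $1$.
\end{enumerate}
If none of these cases holds, then $\sigma(x)\le s$, which gives $t\ge1$ by
\eqref{e:sigma}. Moreover $q<1$, and either $b>3K$ or $T_1\not\subset S$. So
the request is exceptional.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{l:exceptional}}]
We divide the exceptional requests into three classes. For each class we use a
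non-negative quantity which these requests lower, and bound its total increase
by Corollary~\ref{c:count}. Recall that $k/K\le K$ and $K\ge8$.

\smallskip
\emph{Class 1: $M\ge K$.} Put $m=\max(p+1,t)$ and
\[
\Lambda=\min\bigl(\max(m,K-1),\ |L_1|+3K+3\bigr).
\]
As in \eqref{e:M}, a $B_2$-request with $t\ge1$ gives $m'\le\max(m-1,1)$. At a
request of class 1 we have $\Lambda=m\ge K$ by \eqref{e:exceptional}, so
$\Lambda$ falls by at least $1$. Only entries and $B_1$-requests can raise
$\Lambda$.

An entry raises $\Lambda$ by at most $1$. After the first $k$ entries, an entry
raises $t$ only if $t\le p$, so it does not raise $m$. As $m\le k+1$, it can
then raise $\Lambda$ only if $\ell>3K$. So the entries contribute
$\lesssim KF$ to the total increase.

Since $\Lambda\ge t$, a $B_1$-request raises $\Lambda$ by at most
\[
\min(\delta_1,\,|B_1|+3K+2)\le\min(k/|B_1|,\,|B_1|)+3K+2=O(K).
\]
Hence those with $\delta_1>1$ contribute $\lesssim KF$, and so do those with
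$\delta_1=1$ and $b\ge K/2$. One with $\delta_1=1$ and $b<K/2$ raises $\Lambda$
only if $p>K-3$, and then $p>b+1$. It remains to count the $B_1$-requests with
$b<K/2$ and $p>b+1$.

A request which demotes from $T_1$ satisfies $p'\le t\le t'+1\le b'+1$. Any
other request satisfies $b'\ge b$, and $b'=b+1$ if it is a $B_1$-request. So a
maximal period in which $p>b+1$ can begin only with a $B_1$-request having
$\delta_1>1$, and the number of these periods is $\lesssim F$. Within such a
period $b$ does not decrease, and each $B_1$-request raises it by $1$, because
$p>t$. Thus each period contains at most $K$ of the requests to be counted. The
size of class 1 is therefore $\lesssim KF$.

\smallskip
\emph{Class 2: $M<K$ and $b>3K$.} Here $\ell>2K$. By \eqref{e:M}, such a
request lowers
\[
\Theta=\min\bigl(M,\ (\ell-K)_+,\ K\bigr)
\]
by at least $1$. Only entries and transfers with $\ell\ge K$ can raise
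$\Theta$. They raise it by at most $1$, except for $B_1$-requests with
$\delta_1>1$, which raise it by at most $K$. So the size of class 2 is
$\lesssim KF$.

\smallskip
\emph{Class 3: $M<K$ and $T_1\not\subset S$.} For each spell whose page lies in
$T_1$ at some request of class 3, take the time interval from the first such
request to the last. These intervals, at most $F$ in number, cover the class.

At the start of one of the intervals $t<K$, and the page stays in $T_1$ until
the last request. So the interval contains at most $K$ demotions from $T_1$.
These are the only operations that add a page to $B_1$, while each
$B_1$-request removes one. Thus $b\ge j-1-K$ at the $j$-th $B_1$-request of the
interval, and the interval contains at most $2K$ $B_1$-requests with $b<K$.
With Corollary~\ref{c:count}(ii) and (iii), it follows that the total increase
of $\min(p,K)$ over the union of the intervals is $\lesssim KF$.

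At most $KF$ requests of class 3 demote from $T_1$, and each of the others
lowers $\min(p,K)$ by at least $1$. The union has at most $F$ components, and
$\min(p,K)\le K$ at the start of each. So the size of class 3 is $\lesssim KF$.
\end{proof}

With both lemmas established, Theorem~\ref{t:equal} is proved.

\section{Proof of Theorem~\ref{t:unequal}.}
\label{s:unequal}

We return to the rates \eqref{e:rates}. Differentiating \eqref{e:rho} gives
$0\le\partial\rho/\partial x\le\sqrt{k/(k-x)}$, and so
\begin{equation}
\label{e:holder}
0\le\rho(y,k)-\rho(x,k)\le2\sqrt{k(y-x)},\qquad 0\le x\le y\le k .
\end{equation}

\begin{proof}[Proof of the lower bound]
We may assume $h\ge3$. Use the sequence of Section~\ref{s:LRU} with $D=k-h+2$,
and put $H=k-D=h-2$.

Let $A_i$ be the set of the top $k-t_i+1$ pages of $L_2$ after step (b) of
round $i$. By Lemma~\ref{l:round}, step (c) requests only pages of $A_i$, and
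they remain the top pages. Let $Q_i$ consist of $A_i$ and the $t_i-D$ warm pages
$c_j$ with $i<j\le e(i)$. Then $|Q_i|=h-1$. An offline algorithm with cache
size $h$ can reserve $h-1$ places for $Q_i$ during round $i$, and serve the
cold pages of step (b) in the remaining place. Since $t_i\ge t_{i-1}-1$, we have
$c_i\in A_i\subset A_{i-1}\cup\{c_i\}$. So, for $i\ge1$, this algorithm faults
only in step (b), and in step (a) when $c_i$ is cold. That makes at most
$u=2D+w$ faults in a period of $D+w$ rounds.

ARC faults at least $k-t_i$ times in round $i$. In a period it therefore faults
at least
\[
(D+w)H-Dw-\frac{w^2}2=u\Bigl(k-\frac u2-\frac{DH}u\Bigr)
\]
times. If $H\le2D$, take $w=0$; the last factor is then $H/2=\rho(H,k)$. If
$H>2D$, take $u=\lfloor\sqrt{2DH}\rfloor$. Then $0\le w\le H/4$, so
$D+w\le k-1$ as required, and the last factor is
\[
\rho(H,k)-\frac{(\sqrt{2DH}-u)^2}{2u}\ge\rho(H,k)-1 .
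\]
Hence $R(h,k)\ge\rho(h-2,k)-1\ge\rho(h,k)-O(\sqrt h)$, where we used
\eqref{e:holder} for $k\le2h$ and \eqref{e:rho} for $k>2h$.
\end{proof}

The rest of the section is devoted to the upper bound. Since $R(h,k)$ is
non-decreasing in $h$, and bounded $k$ is covered by Theorem~\ref{t:equal}, we
may assume that $h$ exceeds a large absolute constant. With new meanings for
$K$ and $D$, put
\[
K=\lceil h^{1/3}\rceil,\qquad \beta=\lceil k/K^2\rceil,\qquad
D=d-K-\beta-1,\qquad E=D-\beta .
\]
If $E\le0$, then $k\le2h$ and $d=O(K)$. In that case Theorem~\ref{t:equal} and
\eqref{e:holder} give $R(h,k)\le k+O(\sqrt k)=\rho(h,k)+O(K^2)$. So we assume
$E\ge1$. Then $d\ge K$, and both $k/(d+1)$ and $h/K$ are $O(K^2)$.

Call a $B_2$-request \emph{costly} if $T_2$ contains fewer than $K$ stale
pages. At a costly request,
\begin{equation}
\label{e:costly}
k-t=|T_2|\le h+K,\qquad\mbox{hence}\qquad t\ge d-K>D .
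\end{equation}
By Proposition~\ref{p:count}(iv) and Corollary~\ref{c:count}(i), the number of
all other faults of ARC is $\lesssim K^2F$.

Call a $B_1$-request \emph{strong} if $|B_1|\le\beta$. The other
$B_1$-requests have $\delta_1\le K^2$. By \eqref{e:M} and
Corollary~\ref{c:count}(i) and (iii), the total increase of $M$ at requests
which are not strong is $\lesssim K^2F$.

An \emph{epoch} runs from a strong request until just before the next one, or
until the end of the sequence. Number the epochs which contain a costly request
as $1,\ldots,n$. Let $\tau_i$ be the time of the last costly request in epoch
$i$, and let $t_i$ now denote the value of $t$ at $\tau_i$. Each costly request
lowers $M$ by at least $1$. We have $M\le k$ after the strong request, and
$M\ge t_i$ at $\tau_i$. Since also $n\lesssim K^2F$, we obtain
\begin{equation}
\label{e:reduction}
\ARC_k\le\sum_{i=1}^n(k-t_i)+O(K^2)F+C .
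\end{equation}
We may assume $n\ge1$.

Let $W_i$ be the set of visits in progress at $\tau_i$, and put
$z_i=|W_i|\le k$. Let $v_i$ be the visit ended by the strong request which
opens epoch $i$. We call $v_1,\ldots,v_n$ the \emph{marked} visits. Visits are
ordered by the time at which they begin. The definition of a strong request
gives the following.
\begin{equation}
\label{e:fifo}
\begin{array}{l}
\mbox{After a marked visit has ended, at most $\beta$ earlier visits}\\
\mbox{are still in progress.}
\end{array}
\end{equation}

By \eqref{e:costly}, the cache of OFF has little room left at $\tau_i$, and
about $d$ pages of $L_1$ must be stale. One expects OFF to pay once for each
marked visit and once for each visit that becomes stale. The first lemma below
is a precise form of this. The second solves the extremal problem which
results.

\begin{lemma}
\label{l:cover}
There is a set $J$ of visits such that $|J\cap W_i|\ge D$ for all $i$, and
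\[
n+|J|\le F+3k+1 .
\]
\DDD
\end{lemma}

\begin{lemma}
\label{l:blocks}
Let $V$ and $J$ be subsets of a finite linearly ordered set, let $E$ and $H$ be
positive integers, and put $R=\rho(H,H+E)$. For an element $v$, let $s(v)$ be
the number of $v'\in V\setminus J$ such that $v'>v$ and fewer than $E$ elements
of $J$ lie strictly between $v$ and $v'$. Then
\[
\sum_{v\in V}(H-1-s(v))\le R\,(|V|+|J|)+EH .
\]
\DDD
\end{lemma}

\begin{proof}[Proof of the upper bound assuming Lemmas~{\rm\ref{l:cover}}
and~{\rm\ref{l:blocks}}]
Take $J$ from Lemma~\ref{l:cover}. Let $V=\{u_1<\cdots<u_n\}$ be the set of
marked visits, listed in the order in which they begin. Exactly $i$ marked
visits have ended by $\tau_i$, and one of them is $\ge u_i$. So all visits
$\le u_i$ have begun, and by \eqref{e:fifo} at most $\beta$ of them belong to
$W_i$. This has two consequences:
\begin{equation}
\label{e:later}
\begin{array}{l}
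\mbox{$W_i$ contains at least $E$ elements of $J$ later than $u_i$;}\\
\mbox{at most $\beta$ marked visits later than $u_i$ have ended by $\tau_i$.}
\end{array}
\end{equation}

First let $k\le K^4$, so that $\beta\le K^2$. By the first line of
\eqref{e:later}, the visits counted by $s(u_i)$ have all begun by $\tau_i$. By
the second, all but $\beta$ of them are in $W_i$. Hence
\[
z_i\ge E+s(u_i)-\beta .
\]
Next, $z_i-t_i$ is the size of $B_1$ at $\tau_i$. It is at most $\beta$ plus
the number of demotions from $T_1$ in epoch $i$, and each visit is demoted at
most once. So $\sum_i(z_i-t_i)\le\beta n+O(K^2)F+C$ by
Corollary~\ref{c:count}(i). Put
\[
H=k-E=h+K+2\beta+1 .
\]
Then \eqref{e:reduction} and the two lemmas give
\begin{align*}
\ARC_k&\le\sum_{i=1}^n(H-1-s(u_i))+(2\beta+1)n+O(K^2)F+C\\
&\le(\rho(H,k)+O(K^2))F+C .
\end{align*}
If $k\le2h$, then $H-h=O(K)$, and $\rho(H,k)-\rho(h,k)=O(K^2)$ by
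\eqref{e:holder}. If $k>2h$, then $H=h+O(K^2)\le2k/3$, and the same estimate
follows from \eqref{e:rho}.

Now let $k>K^4$. By \eqref{e:later}, there are at least $En$ pairs $(i,v)$ with
$v\in J\cap W_i$ and $u_i<v$. Fix $v$, and let $i_0$ be the least index paired
with it. A marked visit earlier than $v$ has either ended by $\tau_{i_0}$ or
belongs to $W_{i_0}\setminus\{v\}$, so there are at most $i_0+k-1$ of them.
Hence $v$ is in at most $k$ pairs, and
\[
|J|\ge\frac Ek\,n=(1-O(1/K))\,n .
\]
Lemma~\ref{l:cover} now gives $n\le(1/2+O(1/K))F+C$. By \eqref{e:costly} and
\eqref{e:reduction},
\[
\ARC_k\le(h+K)n+O(K^2)F+C\le(h/2+O(K^2))F+C .
\]
As $\rho(h,k)=h/2$ here, the upper bound holds in both cases.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{l:cover}}]
We bound the offline cost through a dual linear program, a method used for
paging by Young \cite{Young}. Let $J$ be a smallest set with
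$|J\cap W_i|\ge D$ for all $i$. It exists because $z_i\ge t_i>D$. Consider the
program
\[
\min\Bigl\{\sum_v x_v\;;\ \sum_{v\in W_i}x_v\ge D\ \ (1\le i\le n),\ \
0\le x_v\le1\Bigr\}.
\]
For each visit $v$, the indices $i$ with $v\in W_i$ are consecutive. A
$0$--$1$ matrix with consecutive ones in each column is totally unimodular, and
a linear program with such a matrix, integer data and a finite optimum has
integral primal and dual optimal solutions \cite[Chapter~19]{Schrijver}.
Therefore $|J|$ is the maximum of
\[
D\sum_i y_i-\sum_v\Bigl(\sum_{i;\ v\in W_i}y_i-1\Bigr)_+
\]
over non-negative integers $y_i$. If $y_i\ge2$, lowering $y_i$ by $1$ raises
this expression by $z_i-D>0$. So there are indices $i_1<\cdots<i_m$, with
$m\ge1$, such that
\begin{equation}
\label{e:dual}
|J|=mD-\sum_{l=2}^m|W_{i_{l-1}}\cap W_{i_l}| .
\end{equation}

For $i<j$, let $F(i,j)$ be the number of faults of OFF strictly between
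$\tau_i$ and $\tau_j$. Let $\mu(i,j)$ be the number of visits among
$v_{i+1},\ldots,v_j$ which belong to $W_i$. We claim that
\begin{equation}
\label{e:interval}
F(i,j)\ge\mu(i,j)+z_j-z_i+d-K-|W_i\cap W_j| .
\end{equation}
Let $U$ consist of the pages in $T_2$ at $\tau_i$ and the pages requested in
$[\tau_i,\tau_j)$. A page of $U$ is in $S$ at $\tau_i$, or is stale in $T_2$ at
$\tau_i$, or is loaded by OFF between $\tau_i$ and $\tau_j$. Thus
$F(i,j)\ge|U|-h-K$, and it suffices to prove
\begin{equation}
\label{e:U}
|U|\ge k-z_i+\mu(i,j)+|W_j\setminus W_i| .
\end{equation}
The set $U$ contains three families: the $k-t_i\ge k-z_i$ pages in $T_2$ at
$\tau_i$, the pages of the $\mu(i,j)$ marked visits, and the pages of the visits
in $W_j\setminus W_i$. The first two are disjoint. If the third is disjoint
from both, \eqref{e:U} follows.

Otherwise some page of the first two families is deleted from $L_2$ between
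$\tau_i$ and $\tau_j$. This page was in $T_2$ at $\tau_i$ or has been requested
since. At the moment of deletion it is the least recent page of $L_2$, so all
of $L_2$ is contained in $U$. Moreover the directory is full. A page of the
directory which is not in $U$ is then in $L_1$, and its visit is an element of
$W_i$ other than the $\mu(i,j)$ marked ones. Hence $|U|\ge2k-z_i+\mu(i,j)$,
which again gives \eqref{e:U}.

Let $f(i)$ be the least $j>i$ with $v_j\notin W_i$, and let $f(i)=\infty$ if
there is none. For $i<j\le\min(f(i),n)$ we have $\mu(i,j)\ge j-i-1$, and
\eqref{e:interval} becomes
\begin{equation}
\label{e:step}
F(i,j)\ge(j-i)+(z_j-z_i)+D+\beta-|W_i\cap W_j| .
\end{equation}
If $f(i)$ is finite, then $v_{f(i)}$ begins after $\tau_i$, so
$|W_i\cap W_{f(i)}|\le\beta$ by \eqref{e:fifo}. If $f(i)=\infty$, then
$n-i\le k$.

Put $j_1=1$ and $j_l=\min(i_l,f(j_{l-1}))$ for $2\le l\le m$. This sequence is
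strictly increasing, and $j_l\le i_l$. We have
\[
|W_{j_{l-1}}\cap W_{j_l}|\le\beta+|W_{i_{l-1}}\cap W_{i_l}| ,
\]
because either $j_l=f(j_{l-1})$, or $j_l=i_l$ and the left intersection is
contained in the right one. Continue with $j_l=f(j_{l-1})$ for $l>m$ as long as
this is finite. The last index is at least $n-k$. Summing \eqref{e:step} over
consecutive indices and using \eqref{e:dual}, we get
\[
F\ge(n-k-1)-k+|J|-D .
\]
Since $D\le k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{l:blocks}}]
Put $c=H-R$. If $H\le2E$, then $R=c=H/2\le E$. If $H\ge2E$, then
\[
c-E=\sqrt{2E}\,(\sqrt H-\sqrt{2E}),\qquad 2R-H=(\sqrt H-\sqrt{2E})^2 .
\]
In both cases $H/2\le R\le H$, and
\begin{equation}
\label{e:quadratic}
E(H-2R)+(c-E)x-\frac{x^2}2\le0,\qquad x\ge0 .
\end{equation}

Let $G=\{v\in V\setminus J\;;\ 1+s(v)\le c\}$. Define $\gamma(v)$ in the same
way as $s(v)$, with $G$ in place of $V\setminus J$. Clearly
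$\gamma(v)\le s(v)$. Also $\gamma(v)\le c$: if $v'$ is the first element
counted by $\gamma(v)$, then the others are counted by $s(v')$, so
$\gamma(v)\le1+s(v')\le c$.

Put $X=\sum_{v\in V}(H-1-s(v))-R(|V|+|J|)$. An element $v\in J\cap V$
contributes at most $H-2R-\gamma(v)$ to $X$. So does an element
$v\in J\setminus V$, whose contribution is $-R=H-2R-c$. An element
$v\in V\setminus J$ contributes $c-1-s(v)$, which is negative unless $v\in G$.
Hence
\[
X\le\sum_{v\in J}(H-2R-\gamma(v))+\sum_{v\in G}(c-1-\gamma(v)).
\]

Cut the ordered set into blocks immediately after every $E$-th element of $J$.
Each block but the last contains exactly $E$ elements of $J$. Let $x_l$ be the
number of elements of $G$ in block $l$. Two of them are separated by fewer than
$E$ elements of $J$. Therefore $x_l\le c$, and the sum of $1+\gamma(v)$ over
these elements is at least $1+2+\cdots+x_l\ge x_l^2/2$. An element of $G$
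outside the first block is counted by $\gamma(v)$ for each of the last $E$
elements $v\in J$ which precede it. Thus
$\sum_{v\in J}\gamma(v)\ge E\sum_l x_l-Ec$. Allowing $E(2R-H)$ for the
incomplete last block, we arrive at
\[
X\le\sum_l\Bigl(E(H-2R)+(c-E)x_l-\frac{x_l^2}2\Bigr)+Ec+E(2R-H).
\]
By \eqref{e:quadratic}, $X\le ER\le EH$.
\end{proof}

This finishes the upper bound, and with it Theorem~\ref{t:unequal}.

\appendix
\section{Remarks on the learning rate.}

The sequence \eqref{e:loop} has a simple form. It is a loop over a fixed set of
pages, interleaved with a stream of new pages each of which is read twice. The
second reading finds $|B_1|=1$ and sends $p$ to $k$, and the whole loop is spent
on bringing $p$ down again. A cap on $\delta_1$ prevents this.

\begin{proposition}
\label{p:cap}
Let $\Delta\ge1$, and replace $\delta_1$ in \eqref{e:rates} by
$\min(\delta_1,\Delta)$. Then
\[
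\ARC_k\le(\Delta+3)\,\LRU_k
\qquad\mbox{and}\qquad
R(h,k)=O\Bigl(\frac k{k-h+1}+\Delta\Bigr).
\]
\DDD
\end{proposition}
\begin{proof}
By \eqref{e:M}, the number of $B_2$-requests with $t\ge1$ is at most the total
increase of $M$. In the notation of Section~\ref{s:LRU} this increase is at most
$(1+\Delta)L$, so the first assertion follows from \eqref{e:special}. By
Corollary~\ref{c:count}(i) and (iii), the increase is also
$\lesssim(k/(d+1)+\Delta)F$. At a $B_2$-request with $t=0$, the list $T_2$
contains at least $d+1$ stale pages. Hence Proposition~\ref{p:count}(iv) and
Corollary~\ref{c:count}(i) bound the number of the remaining faults by
$O(k/(d+1))F+C$.
\end{proof}

So the conclusions of \cite{CMN} extend, with other constants, to any constant
cap on $\delta_1$, while Theorems~\ref{t:LRU} and~\ref{t:unequal} show that they
fail without one.

All our statements concern the worst case of the published algorithm. They make
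no claim about typical workloads, or about implementations which alter its
rules. We have not decided whether the term $O(\sqrt k)$ in
Theorem~\ref{t:equal} can be replaced by a constant, and we do not claim that
the exponent $2/3$ in Theorem~\ref{t:unequal} is the best possible.

\end{document}
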